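\documentclass[12pt]{amsart}

\usepackage{mathpazo}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Linf}{\mathcal{L}_{\infty}}
\newcommand{\bd}[1]{[\![ #1 ]\!]}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title{An $\Linf$-saturated Banach space need not contain $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Banach space which does not contain $c_0$, although each of its infinite-dimensional subspaces contains an infinite-dimensional $\Linf$-space. This solves a problem of H.~P.~Rosenthal. The space can be taken to be a hereditarily indecomposable isomorphic predual of $\ell_1$.
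\end{abstract}
\maketitle

\section{Introduction and the main result}

How much must be added to the local structure of $c_0$ in order to recover $c_0$ itself? J.~Bourgain and F.~Delbaen \cite{bourdelb} discovered that an $\Linf$-space need not contain $c_0$. On the other hand, H.~P.~Rosenthal \cite{rosenthal} proved that an $\Linf$-space which embeds into a space with an unconditional basis is isomorphic to $c_0$.

An asymptotic condition was proposed in \cite{gokala}. It was ruled out by S.~A.~Argyros, I.~Gasparis and P.~Motakis \cite{arggasmot}, who found an asymptotic $c_0$ predual of $\ell_1$ without a copy of $c_0$. Building on their example, O.~Kurka \cite{kurka} proved that no Borel condition characterizes $c_0$ up to isomorphism.

These results leave open the possibility of detecting $c_0$ by requiring its local structure in every subspace. A Banach space is called \emph{$\Linf$-saturated} if each of its infinite-dimensional subspaces contains an infinite-dimensional $\Linf$-space. Spaces saturated with $c_0$ are the obvious examples. Rosenthal asked whether every $\Linf$-saturated space contains $c_0$ (see the discussion in \cite{arggasmot}). We show that the answer is negative.

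\begin{theorem} \label{thmmain}
There is a Banach space $X$ with a monotone basis such that $X$ contains no isomorphic copy of $c_0$ and every infinite-dimensional subspace of $X$ contains an infinite-dimensional $\mathcal{L}_{\infty,\lambda}$-space, where $\lambda=10^7$.
\end{theorem}

Such a space can contain neither $c_0$, nor $\ell_1$, nor an infinite-dimensional reflexive subspace. The first space with these three properties is due to W.~T.~Gowers \cite{gowerstree}. The first $\Linf$-space with them is due to Argyros and Motakis \cite{argmotnr}. As far as we know, \cite{arggasmot} and \cite{argmotnr} are the closest results to Theorem~\ref{thmmain}. In both, the $\Linf$ structure is provided for the whole space. The difficulty here is to produce it inside an arbitrary subspace.

By passing to a subspace of $X$, we obtain the following stronger statement.

\begin{theorem} \label{thmmain2}
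There is a hereditarily indecomposable $\Linf$-space $\mathfrak{X}$ such that $\mathfrak{X}^*$ is isomorphic to $\ell_1$ and every infinite-dimensional subspace $Y$ of $\mathfrak{X}$ has the following properties:
\begin{itemize}
\item $Y$ contains a subspace whose dual is isomorphic to $\ell_1$,
\item $Y$ has a quotient isomorphic to $c_0$,
\item every dual space containing a copy of $Y$ contains a copy of $\ell_\infty$.
\end{itemize}
\end{theorem}

Let us describe the method. We single out certain coded block sequences, called special, and attach to each of them a triangular $\ell_1$-norm of the Bourgain--Delbaen type. A functional is admitted to the norming set of $X$ only if its restrictions to all special sequences are bounded in these norms. It is then almost automatic that special sequences span $\Linf$-spaces.

The real task is to show that enough functionals survive. A long sum of functionals may accumulate a large $\ell_1$-norm on many special sequences at once, and a correction made for one sequence disturbs the others. We therefore admit functionals only in families, called correctors, which contain their own corrections. If the members of a corrector act significantly on a special sequence, then the corrector must also be able to cancel a proportional part of what has accumulated on that sequence before. The central point, Lemma~\ref{lemmain}, is that correctors can be combined into larger ones with no deterioration of the constants.

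Several ingredients come from earlier work. Triangular bases go back to \cite{bourdelb} (see also \cite{arghay}), and the coding to B.~Maurey and Rosenthal \cite{maurros} and to Gowers and Maurey \cite{gowmau}. The underlying norm is of the mixed Tsirelson type \cite{argdel}, with a constraint of increasing weights as in \cite{argmotiw}. This is a version of the saturation under constraints of E.~Odell and Th.~Schlumprecht \cite{odesch}. Coded sequences of vectors were used to restrict a norming set in \cite{argmotdual}.

\section{Preliminaries}

All spaces are real, and all subspaces are closed. A space is an \emph{$\mathcal{L}_{\infty,\lambda}$-space} if each of its finite-dimensional subspaces lies in a finite-dimensional subspace which is $\lambda$-isomorphic to some $\ell_\infty^n$. It is an \emph{$\Linf$-space} if this holds for some $\lambda$. The closure of an increasing union of subspaces $\lambda$-isomorphic to spaces $\ell_\infty^n$ is an $\mathcal{L}_{\infty,\lambda'}$-space for every $\lambda'>\lambda$. An infinite-dimensional space is \emph{hereditarily indecomposable} if none of its subspaces is a topological direct sum of two infinite-dimensional subspaces.

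The next three results are needed only for Theorem~\ref{thmmain2}.

\begin{theorem} \label{thmknown}
Let $E$ be an infinite-dimensional separable Banach space.

{\rm (1) (Rosenthal \cite{rosenthal})} If $E$ is an $\Linf$-space which embeds into a space with an unconditional basis, then $E$ is isomorphic to $c_0$.

{\rm (2) (Lewis and Stegall \cite{lewste}, Hagler \cite{hagler})} If $E$ is an $\Linf$-space not containing $\ell_1$, then $E^*$ is isomorphic to $\ell_1$.

{\rm (3) (Gowers \cite{gowers})} The space $E$ contains an unconditional basic sequence or a hereditarily indecomposable subspace.
\end{theorem}

We also use the usual volume estimate.

\begin{fact} \label{factnet}
A subset of the unit ball of a $d$-dimensional normed space contains a $\delta$-net of cardinality at most $(1+2/\delta)^d$.
\end{fact}

Intervals are intervals of integers. The space of finitely supported real sequences is denoted by $c_{00}$, and its unit vectors by $e_n$. Its elements serve both as vectors and as functionals, with $h(x)=\sum_n h(n)x(n)$. For an interval $J$, we write $Jh=\mathbf{1}_J\cdot h$.

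We fix the parameters
$$ m_1=10^{20}, \qquad n_j=m_j^{10j^2}, \qquad m_{j+1}=n_j^2, \qquad \tau_j=m_j^{-1/2}. $$
Note that $\tau_j\le 10^{-10j}$, that $1/m_j\le 10^{-10j}\tau_j$, and that $1+\sum_{i<j}n_i\le m_j$.

\section{The construction} \label{sec:constr}

We define special sequences, correctors and a norm on $c_{00}$ by a simultaneous recursion. We first describe these objects and then give the order in which they are produced.

A \emph{special sequence} is a finite sequence $Z=((y_1,q_1),\dots,(y_s,q_s))$, where $y_k\in c_{00}\setminus\{0\}$ has rational coordinates and $q_k\in\mathbb{N}$, which satisfies Definition~\ref{defspecial} below. Its initial segments $Z|_k$, including the empty one, are special too. We write $Z'\preceq Z$ if $Z'$ is an initial segment of $Z$.

Every special sequence has a \emph{code} $\sigma(Z)$. It is an even number, $\sigma$ is one-to-one, and $\sigma(\emptyset)=2$. The number $l_k=\sigma(Z|_{k-1})$ is the \emph{label} of the $k$-th term of $Z$. Thus the label of a term determines all preceding terms. We will always have
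\begin{equation} \label{eqorder}
l_1<\supp y_1\le q_1<l_2<\supp y_2\le q_2<\dots\le q_s<\sigma(Z).
\end{equation}
The following objects are attached to $Z$.
\begin{itemize}
\item $Z[t]$ is the longest initial segment of $Z$ whose code is at most $t$. We put $Z[t]=\emptyset$ for $t<2$.
\item $F_Z=\mathrm{span}\{y_1,\dots,y_s\}$. We identify $u\in F_Z^*$ with $(u(y_k))_{k\le s}\in\mathbb{R}^s$, and we denote its dual norm by $\|u\|_*$. The unit vectors of $\mathbb{R}^s$ are denoted by $d_k$. We regard $\mathbb{R}^s$ as a subspace of $\mathbb{R}^{s+1}$.
\item The $k$-th term has a \emph{target} $c_k\in\mathbb{R}^{k-1}$, which depends only on $Z|_{k-1}$. The vectors
$$ b_k=100(c_k+d_k), \qquad k\le s, $$
form a basis of $\mathbb{R}^s$. We define $\bd{\sum_k a_kb_k}=\sum_k|a_k|$. This norm depends on $Z$, which will be clear from the context. Its values do not change when $Z$ is extended.
\item $\Omega(Z)=\{u\in\mathbb{R}^s : \bd{u}\le1,\ \|u\|_*\le206\}$, and $\Omega(\emptyset)=\{0\}$.
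\end{itemize}

The targets are assigned in \emph{rounds}. Suppose that $Z_0$ is empty or that its last term completes a round. We fix a finite $\frac1{100}$-net $u_1,\dots,u_N$ of $\Omega(Z_0)$ with respect to $\bd{\cdot}$, contained in $\Omega(Z_0)$. In every extension of $Z_0$, the next $N$ terms form a round, and their targets are $u_1,\dots,u_N$. Hence $\bd{d_k}\le2$ for every $k$. Moreover, if $B$ is the set of indices of a complete round which follows $Z_0$, then
\begin{equation} \label{eqround}
\forall u\in\Omega(Z_0)\ \exists k\in B : \quad \bd{u+d_k}\le \tfrac{2}{100}.
\end{equation}

A \emph{request at $j$} is a mapping $\rho$, defined on special sequences, such that
$$ \rho(Z)=\rho(Z[j-1])\in\Omega(Z[j-1]). $$
It is determined by its values at $\emptyset$ and at the sequences with codes less than $j$.

\begin{definition} \label{defcorr}
Let $1\le j\le q$. A \emph{corrector on $[j,q]$} is a triple $D=(\mathcal{I}_D,W_D,\kappa_D)$ satisfying (C1)--(C4) below. Here $\mathcal{I}_D$ is a family of intervals, $W_D\subset c_{00}$ is a non-empty absolutely convex set, and $\kappa_D$ is a function from the special sequences to $[0,1]$ with $\kappa_D(Z)=\kappa_D(Z[q])$. The number $j$ is the \emph{label} of $D$.

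(C1) Either $q=j$, $\mathcal{I}_D=\{\{j\}\}$ and $W_D=[-1,1]\,e_j$, or there are correctors $D_1,\dots,D_n$, where $0\le n\le n_j$, on pairwise disjoint subintervals of $(j,q]$ such that
$$ \mathcal{I}_D=\{[j,q]\}\cup\bigcup_{r=1}^n\mathcal{I}_{D_r}, \qquad W_D\subset\frac1{m_j}\sum_{r=1}^nW_{D_r}. $$

(C2) We have $\kappa_D(Z)=0$ unless $Z$ contains a complete round all of whose labels exceed $j$.

By (C1), the members of $\mathcal{I}_D$ have distinct left endpoints. For $h\in W_D$ and a special sequence $Z$ of length $s$, define the \emph{trace} $\tr_Z(h)\in\mathbb{R}^s$ as follows. If some $J\in\mathcal{I}_D\setminus\{[j,q]\}$ has left endpoint $l_k$, then the $k$-th coordinate is $(Jh)(y_k)$. Otherwise, it is $0$.

(C3) For every $h\in W_D$ and every $Z$ with $\sigma(Z)\le q$,
$$ \bd{\tr_Z(h)}\le2\kappa_D(Z)+\tau_j. $$

(C4) For every request $\rho$ at $j$, there is $T\in W_D$ such that, for every $Z$ with $\sigma(Z)\le q$,
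$$ \bd{\tr_Z(T)+\kappa_D(Z)\rho(Z)}\le\tfrac18\kappa_D(Z)+\tau_j. $$
Any such $T$ is called a \emph{response} to $\rho$.
\end{definition}

For $x\in c_{00}$, we put
$$ \|x\|_j=\sup\{h(x) : h\in W_D,\ D \text{ is a corrector with label } j\}, $$
$$ \|x\|_{>j}=\sup_{i>j}\|x\|_i, \qquad \|x\|=\|x\|_{>0}. $$
By (C1), $\|x\|$ lies between the supremum norm and the $\ell_1$-norm of $x$. Also, $\|x\|_j=0$ for $j>\max\supp x$. We define $X$ as the completion of $(c_{00},\|\cdot\|)$.

\begin{definition} \label{defspecial}
A vector $x\in c_{00}$ is \emph{concentrated at $l$} if $\supp x\subset(l,\infty)$ and $\|x\|_{>l}\le m_l^{-2}$. A pair $(y,q)$ is \emph{exact at $l$} if
\begin{itemize}
\item $y$ has rational coordinates, $\supp y\subset(l,q]$, $y$ is concentrated at $l$, and $\|y\|_l\le100$,
\item there is a corrector $D$ on $[l,q]$ such that $f(y)=1$ for some $f\in W_D$, and every request at $l$ has a response $T\in W_D$ with $|T(y)|\le\tau_l$.
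\end{itemize}
The empty sequence is special. If $Z$ is special, then its extension by $(y,q)$ is special if and only if $(y,q)$ is exact at $\sigma(Z)$.
\end{definition}

\begin{claim} \label{cltrunc}
Let $D$ be a corrector on $[j,q]$ and let $j\le p\le q$. Then there is a corrector $D'$ on $[j,p]$ with $W_{D'}=\{[1,p]h : h\in W_D\}$.
\end{claim}

\begin{proof}
Let $\mathcal{I}_{D'}$ consist of the non-empty sets $J\cap[1,p]$, $J\in\mathcal{I}_D$, and let $\kappa_{D'}(Z)=\kappa_D(Z[p])$. Condition (C1) follows by induction on $q-j$, and (C2) is clear. If $\sigma(Z)\le p$, then the labels and the supports of the terms of $Z$ lie in $[1,p]$. So the traces on $Z$ are unchanged, which gives (C3) and (C4).
\end{proof}

Consequently, the seminorms of a vector supported in $[1,p]$ are determined by the correctors on subintervals of $[1,p]$. This allows us to arrange the recursion as follows. Fix an enumeration of all finite sequences of pairs $(y,q)$ with $y$ rational. At step $p=1,2,\dots$, do the following.
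\begin{itemize}
\item If $p$ is even, give the code $p$ to the first sequence which is already known to be special and has no code yet, if there is one.
\item Determine all correctors on $[j,p]$, successively for $j=p,p-1,\dots,1$. This involves only $\emptyset$ and the special sequences with codes at most $p$.
\item For every $Z$ with $\sigma(Z)<p$, determine its special extensions by pairs $(y,p)$. Determine their sets $\Omega$, and fix a net for each extension which completes a round.
\end{itemize}
Every special sequence eventually receives a code, and (\ref{eqorder}) holds.

Claim~\ref{cltrunc} also shows that $(e_n)$ is a monotone basis of $X$. Hence $\|u\|_*$ does not change when a special sequence is extended, and so
$$ Z'\preceq Z \quad\Rightarrow\quad \Omega(Z')\subset\Omega(Z). $$
In particular, a request at $j$ is a request at every $j'\ge j$. Note further that $\|d_k\|_*\le1$, because $d_k$ is the restriction of the functional $f$ from Definition~\ref{defspecial}.

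The trace ignores a term whose label equals the label $j$ of the corrector. We therefore put $\tp_Z(h)=h(y_k)d_k$ if $Z$ has a term with $l_k=j$, and $\tp_Z(h)=0$ otherwise. Clearly,
\begin{equation} \label{eqtop}
\bd{\tp_Z(h)}\le200, \qquad \|\tp_Z(h)\|_*\le100.
\end{equation}

\begin{claim} \label{cltrace}
Let $D$ be a corrector on $[j,q]$, let $h\in W_D$, and let $Z$ be any special sequence.

{\rm (1)} Let $x$ be concentrated at $l$. Let $J$ be the member of $\mathcal{I}_D$ with left endpoint $l$, or $J=\emptyset$ if there is none. Then $|h(x)-(Jh)(x)|\le1/m_l$.

{\rm (2)} We have $h|_{F_Z}=\tr_Z(h)+\tp_Z(h)+\sum_ka_kd_k$ with $\sum_k|a_k|\le1$. In particular, $\|\tr_Z(h)\|_*\le102$.

{\rm (3)} If $t\ge q$, then $\bd{\tr_Z(h)-\tr_{Z[t]}(h)}\le\tau_j$. In particular, the inequalities in {\rm (C3)} and {\rm (C4)} hold for all $Z$ if $\tau_j$ is replaced with $2\tau_j$.
\end{claim}

\begin{proof}
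By (C1), $\mathcal{I}_D$ is a tree under inclusion, and it contains $\{n\}$ for every $n\in\supp h$. Each $I\in\mathcal{I}_D\setminus\{[j,q]\}$ is the interval of a corrector $D_I$ such that
\begin{equation} \label{eqnode}
Ih\in m_j^{-1}W_{D_I}.
\end{equation}

(1) The functional $[l,\infty)h$ is the sum of the functionals $Ih$, where $I$ runs over the maximal members of $\mathcal{I}_D$ contained in $[l,\infty)$. Such an $I$ is either $[j,q]$ or an immediate successor of a member with left endpoint less than $l$. So there are at most $1+\sum_{i<l}n_i\le m_l$ of them. If $J\ne\emptyset$, then $J$ is one of them. Each of the others satisfies $|(Ih)(x)|\le\|x\|_{>l}\le m_l^{-2}$.

(2) Apply (1) to every $y_k$, and use (\ref{eqtop}).

(3) Among the terms of $Z$ which are not in $Z[t]$, only the first can have its label in $[1,t]$. So the difference has at most one non-zero coordinate. By (\ref{eqnode}), its modulus is at most $100/m_j$, and $200/m_j\le\tau_j$.
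\end{proof}

An infinite sequence is called special if all its finite initial segments are special.

\begin{proposition} \label{propLinf}
If $((y_k,q_k))_{k=1}^\infty$ is special, then the closed linear span of $y_1,y_2,\dots$ is an $\mathcal{L}_{\infty,\lambda}$-space for $\lambda=5\cdot10^6$.
\end{proposition}

\begin{proof}
Let $Z$ be the initial segment of length $s$. By Claim~\ref{cltrace} and (\ref{eqtop}), we have $\bd{h|_{F_Z}}\le3+200+2=205$ for every corrector $D$ and every $h\in W_D$. On the other hand, $\|b_k\|_*\le100(206+1)$. Hence
$$ \frac1{20700}\max_{k\le s}|b_k(z)|\le\|z\|\le205\max_{k\le s}|b_k(z)|, \qquad z\in F_Z. $$
Since $b_1,\dots,b_s$ is a basis of $F_Z^*$, the distance from $F_Z$ to $\ell_\infty^s$ is at most $205\cdot20700<5\cdot10^6$.
\end{proof}

\section{Combining correctors}

Fix $j$, and write $m=m_j$ and $\tau=\tau_j$. Let $j=t_0<t_1<\dots<t_R$. For $1\le r\le R$, let $\mathcal{D}_r$ be a family of correctors on pairwise disjoint subintervals of $(t_{r-1},t_r]$. Assume that these families have at most $n_j$ members altogether. We put
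$$ V_r=\frac1{2m}\sum_{D\in\mathcal{D}_r}W_D. $$
For $h=\sum_D\alpha_Dh_D$, where $h_D\in W_D$, let
$$ \Tr_Z(h)=\sum_D\alpha_D\big(\tr_Z(h_D)+\tp_Z(h_D)\big). $$
This is the trace of $h$ in a corrector with label $j$ built from these families as in (C1).

\begin{lemma} \label{lemmain}
For $1\le r\le R$, let $g_r\in V_r$ and let $\kappa_r,\delta_r$ be non-negative functions on the special sequences. Put $K_r=\min\{1,\kappa_1+\dots+\kappa_r\}$ and $K_0=0$. Assume the following.
\begin{itemize}
\item[(a)] We have $\kappa_r(Z)=\kappa_r(Z[t_r])\le\tau/8$ for all $Z$, and $\kappa_r(Z)=0$ unless $Z$ contains a complete round all of whose labels exceed $j$.
\item[(b)] We have $\sum_r\delta_r(Z)\le\tau/8$ for all $Z$.
\item[(c)] Let $\rho$ be a request at $t_{r-1}+1$ such that $\rho(Z)\in\Omega(Z[j-1])$ whenever $K_{r-1}(Z)<1$. Then there is $T\in V_r$ such that, for all $Z$,
$$ \bd{\Tr_Z(T)+\kappa_r(Z)\rho(Z)}\le\big(\tfrac18+\tfrac\tau4\big)\kappa_r(Z)+\delta_r(Z). $$
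\item[(d)] We have $\bd{\Tr_Z(g_r)}\le\frac1{10}\kappa_r(Z)+\delta_r(Z)$ for all $Z$.
\end{itemize}
Then there is a corrector $C$ on $[j,t_R]$ with $\kappa_C=K_R$ and $W_C\subset2(V_1+\dots+V_R)$ which has the following properties.

{\rm (1)} Every request at $j$ has a response satisfying {\rm (C4)} with $3\tau/4$ in place of $\tau$.

{\rm (2)} For all signs $\varepsilon_1,\dots,\varepsilon_R$, the set $W_C$ contains a functional
$$ f=\sum_{r=1}^R(\varepsilon_rg_r+T_r), $$
where $T_r\in V_r$ depends only on $\varepsilon_1,\dots,\varepsilon_{r-1}$.
\end{lemma}

\begin{proof}
We treat two situations together. In the first, $\rho$ is any request at $j$, all $\varepsilon_r$ are zero, and $\eta=\frac18+\frac\tau4$. In the second, $\rho=0$, the $\varepsilon_r$ are signs, and $\eta=\frac14$. We choose $T_r\in V_r$ recursively, and we write
$$ h_r=\varepsilon_rg_r+T_r, \qquad H_r=\sum_{i\le r}h_i, \qquad E_r(Z)=\Tr_Z(H_r)+K_r(Z)\rho(Z). $$
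Our aim is the estimate
\begin{equation} \label{eqinv}
\bd{E_r(Z)}\le\eta K_r(Z)+\Delta_r(Z) \quad\text{for all } Z,
\end{equation}
where
$$ \Delta_r=2\sum_{i\le r}\delta_i+\frac\tau4\,\mathbf{1}_{\{K_r=1\}}\le\frac\tau2. $$

Let $C_r$ be the following triple on $[j,t_r]$. Its intervals are given by (C1) from the members of $\mathcal{D}_1,\dots,\mathcal{D}_r$. Its function is $K_r$. Its set consists of all $h\in2(V_1+\dots+V_r)$ which satisfy (C3). This set is absolutely convex, and (C1)--(C3) hold. The estimate (\ref{eqinv}) implies that $H_r\in W_{C_r}$. In the first situation, it also gives
$$ \bd{E_r(Z)}\le\tfrac18K_r(Z)+\tfrac34\tau. $$
Thus $C_r$ is a corrector as soon as (\ref{eqinv}) is established for all $\rho$, and $C=C_R$ will have the required properties.

We prove (\ref{eqinv}) by induction on $r$, for all $\rho$ and all signs simultaneously. The case $r=0$ is trivial. Assume it for $r-1$, so that $C_{r-1}$ is a corrector and $H_{r-1}\in W_{C_{r-1}}$.

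We define a request $\rho_r$ at $t_{r-1}+1$. It suffices to define it at sequences $Z'$ with $Z'=Z'[t_{r-1}]$. If $K_{r-1}(Z')<1$, let $\rho_r(Z')=\rho(Z')$. If $K_{r-1}(Z')=1$, then by (a) the sequence $Z'$ contains a complete round lying after $Z'[j-1]$. By (\ref{eqround}), there is an index $k$ of $Z'$ with $\bd{\rho(Z')+d_k}\le\frac2{100}$. In this case, let
$$ \rho_r(Z')=2\big(\Tr_{Z'}(H_{r-1})-d_k\big)=2\big(E_{r-1}(Z')-\rho(Z')-d_k\big). $$
The second expression gives $\bd{\rho_r(Z')}\le2(\eta+\frac\tau2+\frac2{100})\le1$. The first one, with Claim~\ref{cltrace}(2), gives $\|\rho_r(Z')\|_*\le206$. So $\rho_r(Z')\in\Omega(Z')$.

Let $T_r$ be provided by (c) for $\rho_r$. It does not depend on $\varepsilon_r,\dots,\varepsilon_R$. In both situations,
\begin{equation} \label{eqstep}
\bd{\Tr_Z(h_r)+\kappa_r(Z)\rho_r(Z)}\le\eta\kappa_r(Z)+2\delta_r(Z).
\end{equation}
Fix $Z$, put $Z'=Z[t_{r-1}]$, and omit the argument $Z$ from the notation. The functions $K_{r-1}$, $\rho$ and $\rho_r$ take the same values at $Z$ and at $Z'$.

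Suppose first that $K_{r-1}<1$. The number $\omega=K_{r-1}+\kappa_r-K_r$ belongs to $[0,\tau/8]$, and it vanishes unless $K_r=1$. We have
$$ E_r=E_{r-1}+\big(\Tr_Z(h_r)+\kappa_r\rho_r\big)-\omega\rho. $$
By (\ref{eqstep}),
$$ \bd{E_r}\le\eta K_r+(1+\eta)\omega+\Delta_{r-1}+2\delta_r\le\eta K_r+\Delta_r. $$

Suppose next that $K_{r-1}=1$. Then $\rho_r=2(E_{r-1}-w)$, where
$$ w=\big(\Tr_Z(H_{r-1})-\Tr_{Z'}(H_{r-1})\big)+(\rho+d_k). $$
By Claim~\ref{cltrace}(3), $\bd{w}\le\tau+\frac2{100}\le\eta/2$. Now
$$ E_r=(1-2\kappa_r)E_{r-1}+2\kappa_rw+\big(\Tr_Z(h_r)+\kappa_r\rho_r\big), $$
and therefore
$$ \bd{E_r}\le(1-2\kappa_r)(\eta+\Delta_{r-1})+\eta\kappa_r+\eta\kappa_r+2\delta_r\le\eta+\Delta_r. $$
This proves (\ref{eqinv}).
\end{proof}

To apply the lemma, we must control the terms $\tp_Z$. This is easy if each special sequence meets only one of them. Let us call two distinct numbers \emph{linked} if they are the codes of two special sequences, one of which extends the other. The labels of any two terms of a special sequence are linked.

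\begin{claim} \label{clunlinked}
Let $\mathcal{D}_r=\{D_r\}$, and assume that no two of the labels $j_r$ of the correctors $D_r$ are linked. Then, for any $h_r\in W_{D_r}$, Lemma~\ref{lemmain} applies with $g_r=h_r/(40m)$.
\end{claim}

\begin{proof}
Let $\chi_r(Z)=1$ if $Z$ has a term with label $j_r$, and $\chi_r(Z)=0$ otherwise. Put
$$ \kappa_r=\frac{\kappa_{D_r}}{2m}, \qquad \delta_r=\frac{\tau_{j_r}+100\chi_r}{m}. $$
Condition (a) is clear, and (b) holds because $\sum_r\chi_r\le1$. For (c), take a response of $D_r$ to $\rho$ and divide it by $2m$. The inequalities in (c) and (d) follow from Claim~\ref{cltrace}(3) and (\ref{eqtop}).
\end{proof}

For linked labels, we need correctors which act on a prescribed special sequence. This is where the last condition of Definition~\ref{defspecial} is used.

\begin{claim} \label{clreset}
Let $\mathbf{Z}=((y_k,q_k))_{k=1}^\infty$ be special and let $j\in\mathbb{N}$. There are a corrector $S$ with label $j$ and a finite initial segment of $\mathbf{Z}$ such that $\kappa_S(Z)=1$ for every special sequence $Z$ extending this segment.
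\end{claim}

\begin{proof}
Let $l_k$ be the labels of $\mathbf{Z}$, and let $D_k$ and $f_k\in W_{D_k}$ witness that $(y_k,q_k)$ is exact. Put $R=4m^2$ and $N=201^j$. Choose consecutive rounds $B_0,B_1,\dots,B_R$ of $\mathbf{Z}$ whose labels exceed $j$. Let $Z_r$ be the initial segment of $\mathbf{Z}$ which ends with $B_r$. Put $t_0=j$, and $t_r=q_{\max B_r}$ for $r\ge1$.

By Fact~\ref{factnet} and (\ref{eqround}), there are sets $A_r\subset B_r$ with at most $N$ elements such that
\begin{equation} \label{eqAr}
\forall u\in\Omega(\mathbf{Z}[j-1])\ \exists k\in A_r : \quad \bd{u+d_k}\le\tfrac3{100}.
\end{equation}
For $1\le r\le R$, let $\mathcal{D}_r=\{D_k : k\in A_r\}$ and $g_r=0$. Note that $RN\le n_j$. Let $\chi_r(Z)=1$ if $Z_r\preceq Z$, and $\chi_r(Z)=0$ otherwise. Define
\begin{align*}
\kappa_r & =\frac1{4m}\sum_{k\in A_r}\kappa_{D_k}+\frac1{4m^2}\chi_{r-1}, \\
\delta_r & =\frac2m\sum_{k\in A_r}\tau_{l_k}+\frac{100N}{m}(\chi_{r-1}-\chi_r).
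\end{align*}
Both $\kappa_r$ and $\sum_r\delta_r$ are at most $101N/m\le\tau/8$. Moreover, $\sigma(Z_{r-1})\le t_r$, and $Z_{r-1}$ contains the round $B_0$. So (a) and (b) hold, and (d) is trivial.

Let $\rho$ be as in (c). Since $\sigma(Z_{r-1})>t_{r-1}$, the request $\rho$ takes a single value $u$ on all extensions of $Z_{r-1}$. For $k\in A_1\cup\dots\cup A_{r-1}$, condition (C2) gives
$$ \kappa_{D_k}(Z_{r-1})=\kappa_{D_k}(Z_{r-1}[q_k])=\kappa_{D_k}(\mathbf{Z}|_{k-1})=0. $$
Hence $K_{r-1}(Z_{r-1})\le(r-1)/R<1$, and so $u\in\Omega(\mathbf{Z}[j-1])$. Choose $k_0\in A_r$ for $u$ according to (\ref{eqAr}). For $k\in A_r$, choose a response $U_k\in W_{D_k}$ to $\rho$ with $|U_k(y_k)|\le\tau_{l_k}$. Put
$$ T=\frac1{4m}\sum_{k\in A_r}U_k+\frac1{4m^2}f_{k_0}\in V_r. $$
For any $Z$, we have $\Tr_Z(T)+\kappa_r(Z)\rho(Z)=v+w$, where
\begin{align*}
v & =\frac1{4m}\sum_{k\in A_r}\big(\tr_Z(U_k)+\kappa_{D_k}(Z)\rho(Z)\big)+\frac1{4m^2}\tr_Z(f_{k_0}), \\
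w & =\frac1{4m}\sum_{k\in A_r}\tp_Z(U_k)+\frac1{4m^2}\big(\tp_Z(f_{k_0})+\chi_{r-1}(Z)\rho(Z)\big).
\end{align*}
By Claim~\ref{cltrace}(3),
$$ \bd{v}\le\Big(\frac18+\frac2m\Big)\frac1{4m}\sum_{k\in A_r}\kappa_{D_k}(Z)+\frac1m\sum_{k\in A_r}\tau_{l_k}. $$

There are three cases for $w$. If $Z$ does not extend $Z_{r-1}$, then it has no term with a label $l_k$, $k\in A_r$, and so $w=0$. If $Z$ extends $Z_{r-1}$ but not $Z_r$, then $\bd{w}\le100N/m$ by (\ref{eqtop}). If $Z$ extends $Z_r$, then $\tp_Z(U_k)=U_k(y_k)d_k$ and $\tp_Z(f_{k_0})=d_{k_0}$, so that
$$ \bd{w}\le\frac1{2m}\sum_{k\in A_r}\tau_{l_k}+\frac1{4m^2}\cdot\frac3{100}. $$
As $2/m\le\tau/4$, the inequality in (c) holds in every case.

The corrector $S$ given by Lemma~\ref{lemmain} satisfies $\kappa_S(Z)=K_R(Z)=1$ whenever $Z_R\preceq Z$.
\end{proof}

\begin{proposition} \label{proplower}
Let $(x_i)$ be a block sequence and let $\theta>0$. Suppose that there are correctors $D_i$, with labels tending to infinity, and $h_i\in W_{D_i}$ such that $h_i(x_i)\ge\theta$. Then, for all $j$ and all $R\le n_j/2$, there are $i_1<\dots<i_R$ and signs $\varepsilon_r$ with
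$$ \Big\|\sum_{r=1}^R\varepsilon_rx_{i_r}\Big\|_j\ge\frac{\theta R}{40m_j^2}. $$
\end{proposition}

\begin{proof}
It suffices to arrange the assumptions of Lemma~\ref{lemmain} so that
\begin{equation} \label{eqarr}
\supp x_{i_r}\subset(t_{r-1},t_r], \qquad g_r(x_{i_r})\ge\theta/(40m^2).
\end{equation}
Indeed, let the signs be independent and uniformly distributed, and let $f$ be as in part (2) of the lemma. Since $T_r$ is independent of $\varepsilon_r$, the expectation of $f(\sum_r\varepsilon_rx_{i_r})$ is $\sum_rg_r(x_{i_r})$.

By Ramsey's theorem, we may assume that the labels of the $D_i$ increase, and that either no two or all two of them are linked. In the first case, choose $i_r$ and $t_r$ so that $(t_{r-1},t_r]$ contains $\supp x_{i_r}$ and the interval of $D_{i_r}$. Then Claim~\ref{clunlinked} applies.

In the second case, the labels are the codes of initial segments of one infinite special sequence $\mathbf{Z}$. Given $t_{r-1}$, apply Claim~\ref{clreset} to $\mathbf{Z}$ to get a corrector $S_r$ with an odd label $s_r>t_{r-1}$. As $s_r$ is not a code, $\tp_Z$ vanishes on $W_{S_r}$ for every $Z$. Choose $i_r$ so large that $x_{i_r}$ and $D_{i_r}$ lie to the right of the interval of $S_r$, and that the label $j_r$ of $D_{i_r}$ codes an extension of the segment from Claim~\ref{clreset}. Choose $t_r$ beyond $\supp x_{i_r}$ and the interval of $D_{i_r}$.

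Every $Z$ which has a term with label $j_r$ satisfies $\kappa_{S_r}(Z)=1$. Hence
\begin{equation} \label{eqtopS}
\bd{\tp_Z(h)}\le200\,\kappa_{S_r}(Z) \quad\text{for all } h\in W_{D_{i_r}} \text{ and all } Z.
\end{equation}
Put $\mathcal{D}_r=\{S_r,D_{i_r}\}$ and
$$ \kappa_r=\frac{\kappa_{S_r}}{2m}+\frac{\kappa_{D_{i_r}}}{2m^2}, \qquad \delta_r=\frac{\tau_{s_r}+\tau_{j_r}}m, \qquad g_r=\frac{h_{i_r}}{40m^2}. $$
Conditions (a), (b) and (\ref{eqarr}) are clear. For (c), take $T=U/(2m)+U'/(2m^2)$, where $U$ and $U'$ are responses of $S_r$ and $D_{i_r}$ to $\rho$. By Claim~\ref{cltrace}(3) and (\ref{eqtopS}),
$$ \bd{\Tr_Z(T)+\kappa_r\rho}\le\frac18\kappa_r+\delta_r+\frac{100}{m^2}\kappa_{S_r}\le\Big(\frac18+\frac{200}m\Big)\kappa_r+\delta_r, $$
and $200/m\le\tau/4$. Similarly,
$$ \bd{\Tr_Z(g_r)}\le\frac{2\kappa_{D_{i_r}}+2\tau_{j_r}+200\kappa_{S_r}}{40m^2}\le\frac1{10}\kappa_r+\delta_r, $$
which is (d).
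\end{proof}

\section{Exact pairs in block subspaces}

In this section, $Y\subset c_{00}$ is the linear span of an infinite block sequence of vectors with rational coordinates. We show that $Y$ contains exact pairs at every label. The first step uses the blocking argument of R.~C.~James \cite{james}.

\begin{claim} \label{clgap}
For all integers $L>j\ge0$, there is $x\in Y$, supported in $(L,\infty)$, such that $\|x\|_{>j}=1$ and $\|x\|_i\le4/m_{j+1}$ for $j<i\le L$.
\end{claim}

\begin{proof}
Suppose not. Then every non-zero $x\in Y$ supported in $(L,\infty)$ satisfies $\|x\|_i>4\|x\|_{>j}/m_i$ for some $i\in(j,L]$. Since $x(i)=0$, condition (C1) yields at most $N:=n_L$ correctors $D_r$ on successive subintervals of $(j,\infty)$, and $h_r\in W_{D_r}$, such that
\begin{equation} \label{eqfour}
\sum_rh_r(x)>4\|x\|_{>j}.
\end{equation}
The first non-zero summand is at most $\|x\|_{>j}$, and the correctors after it have labels greater than $\min\supp x$. So one of these later correctors satisfies $h_r(x)\ge\|x\|_{>j}/N$.

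Consequently, Proposition~\ref{proplower} applies, with $\theta=1/N$, to any block sequence in $Y$ which lies after $L$ and is normalized in $\|\cdot\|_{>j}$. Since $\log n_i/\log m_i\to\infty$, there are $i>j$ and $k$ with $N^k\le n_i/2$ and $2^k>40Nm_i^2$. We obtain successive vectors $v_1,\dots,v_{N^k}\in Y$, supported in $(L,\infty)$, with $\|v_r\|_{>j}=1$ and
$$ \Big\|\sum_rv_r\Big\|_{>j}\ge\frac{N^k}{40Nm_i^2}>\Big(\frac N2\Big)^k. $$

For $0\le p\le k$, divide these vectors into consecutive groups of $N^p$, and let $a_p$ be the largest value of $\|\cdot\|_{>j}$ on the sum of a group. Then $a_p>\frac N2a_{p-1}$ for some $p\ge1$. Let $x$ be a sum at which $a_p$ is attained. It is the sum of successive vectors $u_1,\dots,u_N$ with $\|u_s\|_{>j}\le a_{p-1}$.

Apply (\ref{eqfour}) to this $x$. Both the $h_r$ and the $u_s$ are successive, so $h_r(u_s)\ne0$ for at most $2N$ pairs $(r,s)$. Hence $4a_p<2Na_{p-1}$, a contradiction.
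\end{proof}

\begin{claim} \label{clconc}
For every $j\in\mathbb{N}$, there is $x\in Y$ which is concentrated at $j$ and satisfies $\|x\|_j=1$.
\end{claim}

\begin{proof}
Use Claim~\ref{clgap} to choose $j<L_0<L_1<\dots$ and $x_r\in Y$, supported in $(L_{r-1},L_r]$, such that $\|x_r\|_{>j}=1$ and $\|x_r\|_i\le4/m_{j+1}$ for $j<i\le L_{r-1}$. Then $\|x_r\|_{>L_{r-1}}=1$, so Proposition~\ref{proplower} applies with $\theta=1/2$. It gives a signed sum $x$ of $n_j/2$ of these vectors such that
$$ \|x\|_j\ge\frac{n_j}{160m_j^2}\ge2m_j^2. $$
Let $i>j$. We have $\|x_r\|_i=0$ if $L_r<i$, and $\|x_r\|_i\le4/m_{j+1}$ if $i\le L_{r-1}$. At most one $r$ satisfies neither condition. Thus $\|x\|_i\le1+2n_j/m_{j+1}\le2$, and the vector $x/\|x\|_j$ is as required.
\end{proof}

\begin{proposition} \label{propexact}
For every $l\in\mathbb{N}$, there is a pair $(y,q)$ which is exact at $l$ and has $y\in Y$.
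\end{proposition}

\begin{proof}
Write $m=m_l$, $n=n_l$, $\tau=\tau_l$ and $t_0=l$. For $r=1,\dots,n$, choose successively
\begin{itemize}
\item an odd number $j_r>t_{r-1}$,
\item $x_r\in Y$, concentrated at $j_r$, with $\|x_r\|_{j_r}=1$,
\item a corrector $D_r$ with label $j_r$, and $h_r\in W_{D_r}$ with $h_r(x_r)\ge\frac9{10}$,
\item a number $t_r$ beyond $\supp x_r$ and the interval of $D_r$.
\end{itemize}
Odd numbers are not linked. So Claim~\ref{clunlinked} and Lemma~\ref{lemmain} give a corrector $C$ on $[l,q]$, where $q=t_n$, with $g_r=h_r/(40m)$.

Let $x=\sum_r\varepsilon_rx_r$ for some signs $\varepsilon_r$. By Claim~\ref{cltrace}(1) and (\ref{eqnode}), we have $\|x_r\|_i\le1/m_i+1/m_{j_r}$ whenever $i\ne j_r$. Therefore
\begin{equation} \label{equpper}
\|x\|_l\le\frac nm+1, \qquad \|x\|_{>l}\le1+\frac n{m_{l+1}}+1\le3.
\end{equation}

A request at $l$ is determined by at most $l$ values, each lying in the $\bd{\cdot}$-unit ball of a space of dimension less than $l$. By Fact~\ref{factnet}, there is a set $\mathcal{Q}$ of at most $(1+8/\tau)^{l^2}\le m^{l^2}$ requests at $l$ such that every request at $l$ is uniformly $\tau/4$-close to a member of $\mathcal{Q}$. For $\rho\in\mathcal{Q}$, let $T^\rho\in W_C$ be given by Lemma~\ref{lemmain}(1). Then every request at $l$ has a response among the functionals $T^\rho$, $\rho\in\mathcal{Q}$. These functionals do not depend on the signs.

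Now let the signs be independent and uniformly distributed, and let $f=\sum_r(\varepsilon_rg_r+T_r)\in W_C$ be given by Lemma~\ref{lemmain}(2). The numbers $|T_r(x_r)|$ and $|T^\rho(x_r)|$ are at most $1/m$. The random variables $\varepsilon_rT_r(x_r)$ are orthogonal, since $T_r$ depends only on the earlier signs. Hence
$$ \mathbb{E}\bigg[\Big(\sum_r\varepsilon_rT_r(x_r)\Big)^2+\sum_{\rho\in\mathcal{Q}}T^\rho(x)^2\bigg]\le\big(1+m^{l^2}\big)\frac n{m^2}\le\frac{n^2}{m^4}. $$
So we can fix signs for which
$$ f(x)\ge\frac9{10}\cdot\frac n{40m}-\frac n{m^2} \qquad\text{and}\qquad |T^\rho(x)|\le\frac n{m^2}, \quad \rho\in\mathcal{Q}. $$
Together with (\ref{equpper}), this shows that $y=50mx/n$ satisfies
$$ f(y)>1, \qquad \max_{\rho\in\mathcal{Q}}|T^\rho(y)|<\tau, \qquad \|y\|_l<100, \qquad \|y\|_{>l}<m^{-2}. $$
These inequalities survive a small perturbation of the non-zero coefficients of $y$ in the block basis of $Y$. We may thus assume that $y$ has rational coordinates. As $f/f(y)\in W_C$, the pair $(y,q)$ is exact at $l$.
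\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem \ref{thmmain}]
By the usual gliding hump argument, every infinite-dimensional subspace of $X$ contains a $2$-isomorphic copy of $\overline{Y}$, where $Y$ is the span of a block sequence of rational vectors.

Starting with $Z=\emptyset$, apply Proposition~\ref{propexact} repeatedly with $l=\sigma(Z)$. This produces an infinite special sequence whose vectors lie in $Y$. By Proposition~\ref{propLinf}, they span an $\mathcal{L}_{\infty,\lambda}$-space with $\lambda=5\cdot10^6$. So the given subspace contains an infinite-dimensional $\mathcal{L}_{\infty,2\lambda}$-space.

Suppose that $X$ contains $c_0$. Then there is such a $Y$ whose block basis is equivalent to the standard basis of $c_0$. In particular, the signed sums of successive normalized vectors of $Y$ are uniformly bounded. However, Claim~\ref{clgap} with $j=0$ gives a normalized block sequence in $Y$ to which Proposition~\ref{proplower} applies with $\theta=1/2$. For every $j$, some signed sum of its terms has norm at least $n_j/(160m_j^2)$. These numbers tend to infinity, a contradiction.
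\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain2}]
By Theorem~\ref{thmmain} and Theorem~\ref{thmknown}(1), the space $X$ contains no unconditional basic sequence. In particular, it does not contain $\ell_1$. By Theorem~\ref{thmknown}(3), it has a hereditarily indecomposable subspace. This subspace contains an infinite-dimensional $\Linf$-space, which we take as $\mathfrak{X}$.

Let $Y$ be an infinite-dimensional subspace of $\mathfrak{X}$, and let $E\subset Y$ be an infinite-dimensional $\Linf$-space. By Theorem~\ref{thmknown}(2), both $\mathfrak{X}^*$ and $E^*$ are isomorphic to $\ell_1$.

Take a weak$^*$ convergent subsequence of an $\ell_1$-basis of $E^*$, and form the differences of disjoint pairs of its terms. We get a weak$^*$ null sequence equivalent to the basis of $\ell_1$. It defines an operator from $E$ onto $c_0$, which extends to $Y$ by Sobczyk's theorem.

Finally, suppose that $Y$, and hence $E$, embeds into a dual space $G^*$. The induced operator from $G$ to $E^*$ is not compact, since its adjoint extends the embedding of $E$. A space which admits a non-compact operator into $\ell_1$ contains a complemented copy of $\ell_1$. Therefore $G^*$ contains $\ell_\infty$.
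\end{proof}

We have made no effort to optimize $\lambda$. An infinite-dimensional space which is an $\mathcal{L}_{\infty,\lambda}$-space for every $\lambda>1$ is an isometric $L_1$-predual, and so it contains $c_0$ by \cite{zippin}. We do not know whether an example as in Theorem~\ref{thmmain} exists for each fixed $\lambda>1$.

\end{document}
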